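\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\W{\mathbb{W}}
\def\Ic{\mathcal{I}}
\def\Gc{\mathcal{G}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\Leb{\mathrm{Leb}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Short-time limits of non-entropic Schr\"odinger bridges:\\ from stable matching to bottleneck transport}
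\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the short-time, or zero-noise, limits of Schr\"odinger bridges in which relative entropy is replaced by a strictly convex divergence. The limit is governed by an index $\gamma\in[-\infty,\infty]$ of the divergence. It is optimal transport with cost $|x-y|^\gamma/\gamma$, which becomes Gale--Shapley stable matching at $\gamma=-\infty$ and $L^\infty$ transport at $\gamma=+\infty$. Conversely, in dimension at least two, if the marginal flows converge for all data, then the divergence has an index, so there is no other type of limit. In particular, $\chi^2$ and Tsallis bridges approximate $W_\infty$ geodesics rather than the Benamou--Brenier problem. Hellinger and Jensen--Shannon bridges, which we show to exist despite the lack of superlinear growth, converge to a stable coupling. We prove that this coupling is unique in every dimension when one marginal has a density. No moment or smoothness assumption on the marginals is used.
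\end{abstract}

\section{Introduction}

Among all laws on paths with given initial and final marginals, the Schr\"odinger bridge is the one closest in relative entropy to a reference diffusion. Its role in optimal transport rests on a theorem of Mikami \cite{Mik} and L\'eonard \cite{Leo}. As the noise, or equivalently the time horizon, tends to zero, the bridge converges to the solution of the Benamou--Brenier problem \cite{BB}, and its marginals converge to McCann's displacement interpolation.

\medskip
In static regularized transport the entropy is now often replaced by another convex penalty, such as the $\chi^2$-divergence. The transport cost is part of the data there, and the choice of penalty affects the approximation but not the limiting problem; see \cite{CGN,GN} for sharp recent results. Hern\'andez and Tangpi \cite{HT} carried this replacement over to path space, as a divergence regularization of the Benamou--Brenier problem. They proved duality and studied the marginal flow of the bridge at a fixed horizon. The counterpart of the Mikami--L\'eonard theorem was left open: \emph{which transport problem does a non-entropic bridge approximate?} For a bridge, no cost is given in advance. It has to be generated by the reference process and the divergence together.

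\paragraph*{The cost generated by a divergence.}
Consider the divergence $\E[\ell(\d\Q/\d\P)]$. Moving mass from $x$ to $y$ in a short time $T$ requires a likelihood ratio of order $\e^{|x-y|^2/2T}$. The marginal price of this move should therefore be $g(|x-y|/\sqrt{2T})$, where
\begin{equation}\label{eq:g}
g(r):=\ell'(\e^{r^2}),\qquad r>0.
\end{equation}
For relative entropy $g(r)=r^2$. For the power divergences $\ell'(z)=(z^{\alpha-1}-1)/(\alpha-1)$ with $\alpha\ne1$, the increments of $g$ grow or decay faster than any power. Then only the longest, or only the shortest, displacement in a rearrangement matters. We prove that the outcome is as follows.
\begin{center}
\begin{tabular}{lll}
Order & Examples & Limit as $T\to0$\\\hline
$\alpha<1$ & Hellinger, reverse entropy & the unique stable coupling\\
$\alpha=1$ & relative entropy & Brenier's coupling\\
$\alpha>1$ & $\chi^2$, Tsallis & $L^\infty$ (bottleneck) optimal couplings
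\end{tabular}
\end{center}

\paragraph*{Main results.}
The table is a special case of a general classification. Theorem \ref{thm:exist} shows that the bridge exists and is unique whenever the value is finite, without the superlinear growth assumed in \cite{HT}. We say that $\ell$ has index $\gamma\in[-\infty,\infty]$ if the increments of $g$ behave at infinity like those of $r^\gamma/\gamma$. Theorem \ref{thm:limit} shows that every limit point of the bridges then moves mass along straight lines, following a coupling which is cyclically monotone for the power mean of order $\gamma$. For $\gamma\notin\{1,+\infty\}$ the whole family converges. This rests on Theorem \ref{thm:unique}, whose main new case is the uniqueness of stable couplings in $\R^d$.

Theorem \ref{thm:converse} is the converse. In dimension $d\ge2$, if the marginal at the middle time converges for all regular data, then $\ell$ has an index. Thus, much as in the extremal types theorem, there is a one-parameter family of possible limits, and each has an explicit domain of attraction. The Benamou--Brenier problem is obtained exactly when $\ell'(z)/\log z$ is a slowly varying function of $\log z$.

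We work with the exact terminal constraint and no running cost, which is the setting of the results on marginal flows in \cite{HT}. For $\gamma=1$, and for $\gamma=+\infty$ with $d\geq 2$, we describe the limit points but do not prove that the whole family converges.

\paragraph*{Related literature.}
L\'eonard \cite{Leo} obtains other transport costs by keeping the entropy and changing the reference process. Backhoff-Veraguas, Lacker and Tangpi \cite{BLT} obtain them from non-quadratic penalties on the drift. Monsaingeon, Tamanini and Vorotnikov \cite{MTV} vary the entropy in the Fisher-information formulation, and the limit remains the geodesic problem. None of these functionals is a non-entropic divergence on path space.

Static problems with a general divergence are studied by Backhoff-Veraguas, Beiglb\"ock and Conforti \cite{BBC}. Our Lemma \ref{lem:foc} is a version of their monotonicity principle without growth conditions. The idea of passing to the limit in a relation along cycles is due to Bernton, Ghosal and Nutz \cite{BGN}, for entropy. Brizzi, Carlier and De Pascale \cite{BCD} used it to approximate $L^\infty$ transport entropically, by raising a given cost to a high power. The $\infty$-cyclically monotone couplings were introduced by Champion, De Pascale and Juutinen \cite{CDJ}.

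The scale $\gamma\in[-\infty,\infty]$ appears for matchings of point processes in Holroyd, Janson and W\"astlund \cite{HJW}, who also observe that powers and logarithms are the only scale-invariant costs. Stable matching goes back to Gale and Shapley \cite{GS}. Stable allocations of Lebesgue measure to a discrete set are studied in \cite{HHP}, and stable transports with a capacity constraint in \cite{HK}. Echenique, Root and Sandomirskiy \cite{ERS} construct stable couplings as limits of optimal transport with exponential costs and analyse them on the line. We know of no earlier uniqueness theorem for stable couplings of a density with a general measure on $\R^d$, nor of a connection between stable matching and Schr\"odinger bridges.

\paragraph*{Organization of the paper.}
Section \ref{sec:problem} sets up the problem, and Section \ref{sec:main} contains the results and examples. Section \ref{sec:prelim} derives an asymptotic monotonicity inequality valid for every divergence. The theorems are proved in Section \ref{sec:proofs}. A fact on regular variation is recalled in the appendix.

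\paragraph*{Frequently used notation.}
$\Leb$ is Lebesgue measure on $\R^d$, and $\Pi(\mu_0,\mu_1)$ is the weakly compact set of couplings of $\mu_0$ and $\mu_1$. Measures converge in the weak sense. Indices along a cycle of length $k$ are taken modulo $k$. For $\gamma\in\R$ we put $G_\gamma(r):=r^\gamma/\gamma$, with $G_0:=\log$. The power mean of $r_1,\dots,r_k\ge0$ is $M_\gamma(r_1,\dots,r_k):=G_\gamma^{-1}\big(\frac1k\sum_iG_\gamma(r_i)\big)$, which is $0$ if $\gamma\le0$ and some $r_i=0$. We set $M_{-\infty}:=\min$ and $M_\infty:=\max$.

\section{Problem statement}\label{sec:problem}

Fix a probability measure $\nu_0$ on $\R^d$. Let $X$ be the canonical process on $C([0,1],\R^d)$ and let $\P$ be the weak solution of
\[
\d X_t=b(t,X_{\cdot\wedge t})\,\d t+\d W_t,\qquad X_0\sim\nu_0 .
\]
The following assumption is in force throughout.

\begin{assumption}\label{ass}
\begin{enumerate}
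\item The drift $b$ is predictable and $|b(t,\omega)|\le L(1+\sup_{s\le t}|\omega_s|)$ for a constant $L$.
\item The function $\ell:(0,\infty)\to[0,\infty)$ is strictly convex and continuously differentiable, and $\ell(1)=0$.
\end{enumerate}
\end{assumption}

We write $\ell(0)$, $\ell'(0)$ and $\ell'(\infty)$ for the corresponding limits, which may be infinite. The function $g$ in \eqref{eq:g} is positive, continuous and strictly increasing.

\paragraph*{The non-entropic Schr\"odinger problem.}
For $T\in(0,1]$, let $\P^T$ be the law of $(X_t)_{t\le T}$. Put $\Ic_\ell(\Q|\P^T):=\E[\ell(\d\Q/\d\P^T)]$ if $\Q\ll\P^T$, and $+\infty$ otherwise. Given probability measures $\mu_0,\mu_1$ on $\R^d$, we consider
\begin{equation}\label{eq:SP}
V_T:=\inf\big\{\Ic_\ell(\Q|\P^T):\ \Q\circ X_0^{-1}=\mu_0,\ \Q\circ X_T^{-1}=\mu_1\big\}.
\end{equation}
If $b=0$, Brownian scaling turns this into the problem on $[0,1]$ with noise $\sqrt T\,W$.

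The pair $(\mu_0,\mu_1)$ is \emph{admissible} if $V_T<\infty$ for all small $T$. This forces $\mu_0\ll\nu_0$ and $\mu_1\ll\Leb$. The pair is \emph{regular} if $\mu_0$ and $\mu_1$ have compact supports and bounded densities with respect to $\nu_0$ and $\Leb$, respectively. If $\ell(0)<\infty$, regular pairs are admissible. If also $\ell'(\infty)<\infty$, all pairs with $\mu_0\ll\nu_0$ and $\mu_1\ll\Leb$ are admissible. Both facts follow from Lemma \ref{lem:ref} and \eqref{eq:static} below, using the product coupling.

\paragraph*{Index and monotonicity.}

\begin{definition}
The function $\ell$ has \emph{index} $\gamma\in\R$ if, for all $0<a_1<a_2<a_3$,
\begin{equation}\label{eq:index}
\lim_{s\to\infty}\frac{g(a_3s)-g(a_2s)}{g(a_2s)-g(a_1s)}=\frac{G_\gamma(a_3)-G_\gamma(a_2)}{G_\gamma(a_2)-G_\gamma(a_1)}.
\end{equation}
It has index $+\infty$ if the limit is always $+\infty$, and index $-\infty$ if the limit is always $0$.
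\end{definition}

For finite $\gamma$ this is de Haan's condition \cite[Chapter 3]{BGT}. For $0<\gamma<\infty$ it means that $\ell'(z)=(\log z)^{\gamma/2}\theta(\log z)$ with $\theta$ slowly varying; see Lemma \ref{lem:rv}.

\begin{definition}
Let $\gamma\in[-\infty,\infty]$. A set $\Gamma\subset\R^d\times\R^d$ is \emph{$\gamma$-monotone} if, for all $k\ge2$ and $(x_i,y_i)_{i\le k}\subset\Gamma$,
\begin{equation}\label{eq:mon}
M_\gamma\big(|x_1-y_1|,\dots,|x_k-y_k|\big)\le M_\gamma\big(|x_1-y_2|,\dots,|x_k-y_{k+1}|\big).
\end{equation}
A coupling is $\gamma$-monotone if its support is.
\end{definition}

For finite $\gamma$, this is cyclical monotonicity for the cost $G_\gamma(|x-y|)$. If $0<\gamma<\infty$ and the marginals have finite moments of order $\gamma$, it is equivalent to optimality for $W_\gamma$ \cite[Theorem 5.10]{Vil}. For $\gamma=+\infty$ and compactly supported marginals, it implies optimality for $W_\infty(\mu_0,\mu_1):=\min_\pi\|x-y\|_{L^\infty(\pi)}$ \cite{CDJ}. For $\gamma=-\infty$, \eqref{eq:mon} is equivalent to its case $k=2$, namely
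\begin{equation}\label{eq:stable}
|x-\tilde y|\ge\min\{|x-y|,|\tilde x-\tilde y|\}\qquad\text{for all }(x,y),(\tilde x,\tilde y)\in\Gamma .
\end{equation}
This is \emph{stability} in the sense of Gale and Shapley: no $x$ and $\tilde y$ are strictly closer to each other than both are to their partners.

\section{Main results and Examples}\label{sec:main}

\subsection{Short-time limits of the bridges}

\begin{theorem}\label{thm:exist}
If $V_T<\infty$, then \eqref{eq:SP} has a unique minimizer $\Q^T$. Its density with respect to $\P^T$ is a function $\rho_T(X_0,X_T)$ of the endpoints.
\end{theorem}

Let $\pi_T$ be the law of $(X_0,X_T)$ under $\Q^T$, and $\mu^T_t$ the law of $X_{tT}$, $t\in[0,1]$. For a coupling $\pi$, let $\Q^\pi$ be the law under $\pi$ of the segment $t\mapsto(1-t)x+ty$, and let $\mu^\pi_t$ be its marginal at time $t$.

\begin{theorem}\label{thm:limit}
Let $(\mu_0,\mu_1)$ be admissible and let $\ell$ have index $\gamma\in[-\infty,\infty]$.
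\begin{enumerate}
\item If $T_n\to0$ and $\pi_{T_n}\to\pi$, then $\pi$ is $\gamma$-monotone. The law of $(X_{tT_n})_{t\in[0,1]}$ under $\Q^{T_n}$ converges to $\Q^\pi$, and $\mu_t^{T_n}\to\mu^\pi_t$ in the bounded-Lipschitz metric, uniformly in $t$.
\item If $\gamma\notin\{1,+\infty\}$, there is exactly one $\gamma$-monotone coupling, and the convergences in $(i)$ hold as $T\to0$ without extracting a subsequence. The same is true if $\gamma=+\infty$ and $d=1$.
\end{enumerate}
\end{theorem}

Part $(ii)$ relies on the next result, which does not involve bridges.

\begin{theorem}\label{thm:unique}
Let $\mu_0$ be arbitrary, $\mu_1\ll\Leb$ and $\gamma\in[-\infty,\infty]\setminus\{1\}$.
\begin{enumerate}
\item Each $\gamma$-monotone coupling has the form $(S,\id)_\#\mu_1$ if $\gamma>1$, and the form $(\id,\id)_\#(\mu_0\wedge\mu_1)+(S,\id)_\#(\mu_1-\mu_0)^+$ if $\gamma<1$, for a Borel map $S$.
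\item If $\gamma<+\infty$, there is at most one $\gamma$-monotone coupling. In particular, there is at most one stable coupling.
\end{enumerate}
\end{theorem}

\begin{remark}
For $0<\gamma<\infty$ and finite cost, Theorem \ref{thm:unique} is classical \cite{GM,PPS}. For $\gamma=2$ without moments it is due to McCann \cite{McC}, and part $(i)$ for $\gamma=+\infty$ goes back to \cite{CDJ}. These cases are included because they need no extra work.

The stable coupling has a concrete meaning. Draw $n$ independent points from each of $\mu_0$ and $\mu_1$, and repeatedly match the closest pair of opposite type that remains. The resulting empirical coupling satisfies \eqref{eq:stable}, and this property passes to weak limits. By Theorem \ref{thm:unique}, greedy matching therefore converges almost surely as $n\to\infty$, and its limit is that of the Hellinger bridges.
\end{remark}

\subsection{Classification of the marginal flows}

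\begin{theorem}\label{thm:converse}
Let $d\ge2$ and $\ell(0)<\infty$, and let $\nu_0$ have full support.
\begin{enumerate}
\item If $\mu^T_{1/2}$ converges as $T\to0$ for every regular pair, then $\ell$ has an index.
\item Let $\gamma\in[-\infty,\infty]$. Then $\ell$ has index $\gamma$ if and only if, for every regular pair, each limit point of $\mu^T_{1/2}$ equals $\mu^\pi_{1/2}$ for some $\gamma$-monotone coupling $\pi$.
\end{enumerate}
In particular, the marginal flows converge to McCann's displacement interpolation for all regular pairs if and only if $\ell'(z)=(\log z)\,\theta(\log z)$ with $\theta$ slowly varying.
\end{theorem}

For $\alpha\in\R$, define $\ell_\alpha$ by $\ell_\alpha(1)=0$ and $\ell_\alpha'(z)=(z^{\alpha-1}-1)/(\alpha-1)$, with $\ell_1'=\log$. For $\alpha>0$, $\alpha\neq1$, minimizing $\Ic_{\ell_\alpha}$ is the same as minimizing the R\'enyi divergence $D_\alpha(\Q|\P^T):=\frac1{\alpha-1}\log\E[(\d\Q/\d\P^T)^\alpha]$. The next result identifies the limit of the values, which for relative entropy is the classical $W_2^2$. It also describes the transition at $\alpha=1$.

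\begin{corollary}[R\'enyi divergences]\label{cor:renyi}
Let $(\mu_0,\mu_1)$ be regular and $\ell=\ell_\alpha$.
\begin{enumerate}
\item For fixed $\alpha$,
\[
\lim_{T\to0}2T\,D_\alpha(\Q^T|\P^T)=\begin{cases}\operatorname{dist}(\spt\mu_0,\spt\mu_1)^2,&0<\alpha<1,\\ W_\infty(\mu_0,\mu_1)^2,&\alpha>1.\end{cases}
\]
\item If $\alpha=1+\lambda T$ with $\lambda\ne0$ fixed, every limit point of $\pi_T$ minimizes $\int\lambda^{-1}\e^{\lambda|x-y|^2/2}\,\d\pi$ over $\Pi(\mu_0,\mu_1)$.
\end{enumerate}
\end{corollary}

\subsection{Examples}

\paragraph*{Divergences.}
\begin{enumerate}
\item \emph{Power divergences.} For $\ell_\alpha$ we have $g(r)=(\e^{(\alpha-1)r^2}-1)/(\alpha-1)$. The index is $+\infty$ for $\alpha>1$, which includes $\chi^2$ ($\alpha=2$). It is $2$ for $\alpha=1$. It is $-\infty$ for $\alpha<1$, which includes the squared Hellinger distance ($\alpha=1/2$) and reverse entropy ($\alpha=0$).
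\item \emph{Jensen--Shannon divergence.} Here $\ell'(z)=\log\frac{2z}{1+z}$, and the index is $-\infty$. For this divergence, and for $0<\alpha<1$, the bridges exist and converge to the stable coupling for \emph{all} $\mu_0\ll\nu_0$ and $\mu_1\ll\Leb$.
\item \emph{Finite indices.} If $\ell'(z)=\mathrm{const}+G_\gamma(\sqrt{\log z})$ for large $z$, the index is $\gamma$. For instance, $\ell(z)=z(\log z)^p$ at infinity leads to $W_{2p}$.
\item \emph{No limit.} Let $\ell'(\e^u)=u(2+\sin\log u)$ for $u\ge1$. At infinity, $\ell$ is within constant factors of $z\log z$. Taking $a_2/a_1=a_3/a_2=\exp(\pi)$ in \eqref{eq:index} shows that the index could only be $2$, and this is excluded by Lemma \ref{lem:rv}. In the setting of Theorem \ref{thm:converse}, the marginal flow therefore diverges for some regular pair.
\end{enumerate}

\paragraph*{Marginals.}
Let $\mu_0=\nu_0$ be uniform on $[0,1]$ and $\mu_1$ uniform on $[1,2]$. The entropic and $\chi^2$ flows converge to the translation, whose middle marginal is uniform on $[\frac12,\frac32]$. The stable coupling is the reflection $y=2-x$. Hence the middle marginal of the Hellinger bridge converges to the Dirac mass $\delta_1$. Planar examples that separate any two indices are constructed in Section \ref{sec:conv}.

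\section{Preliminaries}\label{sec:prelim}

We first compare the reference process with Brownian motion. Let $R_T$ be the law of $(X_0,X_T)$ under $\P$, and put $\Delta_T:=\sup_{t\le1}|X_{tT}-(1-t)X_0-tX_T|$.

\begin{lemma}\label{lem:ref}
The measure $R_T$ has a positive density $p_T$ with respect to $\nu_0\otimes\Leb$. There is $T_0>0$ such that, for every $r>0$, there is a constant $C_r$ with
\begin{equation}\label{eq:heat}
C_r^{-1}\le T^{d/2}\e^{|x-y|^2/2T}p_T(x,y)\le C_r\qquad\text{for $T\le T_0$ and a.e. }|x|,|y|\le r.
\end{equation}
For each $\delta>0$, $\P(\Delta_T>\delta\,|\,X_0,X_T)\to0$ as $T\to0$, essentially uniformly on $\{|X_0|,|X_T|\le r\}$.
\end{lemma}

\begin{proof}
Let $\W$ be Wiener measure with initial law $\nu_0$, and $\Gc:=\sigma(X_0,X_T)$. By Bene\v s' criterion \cite[Corollary 3.5.16]{KS}, $\P^T$ has the density $Z=\exp(\int_0^Tb\,\d X-\frac12\int_0^T|b|^2\d t)$ with respect to $\W$. Thus $p_T$ is the Gaussian kernel multiplied by $\E^\W[Z|\Gc]>0$.

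Under $\W$ we have $X_{tT}=(1-t)X_0+tX_T+\sqrt T\beta_t$, where $\beta$ is a standard Brownian bridge independent of $\Gc$. By Fernique's theorem, $\xi:=\sup_t|\beta_t|+\int_0^1|\beta_t|(1-t)^{-1}\d t$ satisfies $\E^\W[\e^{c\xi^2}]<\infty$ for some $c>0$. In the filtration enlarged by $X_T$ we have $\d X_t=\frac{X_T-X_t}{T-t}\d t+\d B_t$, with $B$ a Brownian motion independent of $\Gc$, and the integral $\int b\,\d X$ is unchanged \cite[Chapters II and VI]{Pro}. Hence $Z=\exp(N+A-\frac12\langle N\rangle)$, where
\[
N=\int_0^Tb\,\d B,\qquad A=\int_0^Tb\cdot\frac{X_T-X_t}{T-t}\,\d t.
\]
On $\{|X_0|,|X_T|\le r\}$ we have $|b|\le L(1+r+\sqrt T\xi)$ and $\int_0^T\frac{|X_T-X_t|}{T-t}\d t\le2r+\sqrt T\xi$. So $|A|+\langle N\rangle\le C_r+CT\xi^2$ there, with $C$ depending only on $L$. Jensen's inequality gives $\E^\W[Z|\Gc]\ge C_r^{-1}$, after increasing $C_r$. The Cauchy--Schwarz inequality gives
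\[
\E^\W[Z^2|\Gc]^2\le\E^\W\big[\e^{4N-8\langle N\rangle}\big|\Gc\big]\,\E^\W\big[\e^{4A+6\langle N\rangle}\big|\Gc\big]\le C_r\qquad\text{if }6CT\le c.
\]
This proves \eqref{eq:heat}. It also yields $\P(\Delta_T>\delta|\Gc)\le C_r\,\W(\sqrt T\xi>\delta)^{1/2}$.
\end{proof}

The chain rule for entropy fails for general $\ell$, but Jensen's inequality is enough to reduce \eqref{eq:SP} to the endpoints. Replacing a density $Z$ by $\E[Z|X_0,X_T]$ preserves the constraints. It strictly decreases a finite divergence unless $Z$ is already a function of $(X_0,X_T)$. Therefore
\begin{equation}\label{eq:static}
V_T=\inf\Big\{\int\ell(\rho)\,\d R_T:\ \rho R_T\in\Pi(\mu_0,\mu_1)\Big\},
\end{equation}
and the minimizers of the two problems correspond. If $V_T<\infty$, then $\mu_0\otimes\mu_1\ll\nu_0\otimes\Leb\sim R_T$.

\begin{lemma}\label{lem:foc}
Let $V_T<\infty$, let $\pi=\rho R_T$ minimize \eqref{eq:static}, and let $k\ge2$. For $\pi^{\otimes k}$-a.e. $(x_i,y_i)_{i\le k}$,
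\begin{equation}\label{eq:foc}
\sum_i\ell'(\rho(x_i,y_i))\le\sum_i\ell'(\rho(x_i,y_{i+1})).
\end{equation}
\end{lemma}

\begin{proof}
Fix finite Borel versions of $\rho$ and of $q:=\d(\mu_0\otimes\mu_1)/\d R_T$. Under $\pi^{\otimes k}$, each $(x_i,y_i)$ has law $\pi$ and each $(x_i,y_{i+1})$ has law $\mu_0\otimes\mu_1$. Suppose \eqref{eq:foc} fails with positive probability. Then there are $K\ge1$ and a set $E$ of positive measure on which it fails and on which, for all $i$,
\[
K^{-1}\le\rho(x_i,y_i)\le K,\qquad\rho(x_i,y_{i+1})\le K,\qquad q(x_i,y_{i+1})\le K.
\]
Let $\sigma$ and $\tilde\sigma$ be the sums over $i$ of the images of $\pi^{\otimes k}|_E$ under $(x_i,y_i)$ and $(x_i,y_{i+1})$, respectively. They have the same marginals, and $\sigma\le k\pi$, $\tilde\sigma\le k\,\mu_0\otimes\mu_1$. The density $u:=\d(\tilde\sigma-\sigma)/\d R_T$ satisfies $-k\rho\le u\le kK$. It vanishes on $\{\rho>K\}$ and is nonnegative on $\{\rho<1/K\}$.

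So $(\rho+tu)R_T$ is a coupling for $0<t\le1/(2k)$. The quotients $(\ell(\rho+tu)-\ell(\rho))/t$ are uniformly bounded above and decrease to $\ell'(\rho)u$ as $t\downarrow0$, where $\ell'(\rho)u:=0$ if $u=0$. Minimality and monotone convergence give $\int\ell'(\rho)\,\d\tilde\sigma\ge\int\ell'(\rho)\,\d\sigma$, the right side being finite. This contradicts the choice of $E$.
\end{proof}

\begin{remark}
By \eqref{eq:foc} with $k=2$, almost surely one of $\rho(x_1,y_2)$ and $\rho(x_2,y_1)$ is positive. Hence $(\mu_0\otimes\mu_1)(\rho_T>0)\ge1/2$ for every $\ell$ and $T$. So the $\chi^2$ bridge does not have the vanishing support known for static quadratic regularization \cite{GN}.
\end{remark}

The next proposition justifies the heuristic \eqref{eq:g}. It requires no index, and the divergence may vary with the horizon.

\begin{proposition}\label{prop:key}
Let $T_n\to0$ and $s_n:=(2T_n)^{-1/2}$. Let $\ell_n$ satisfy Assumption \ref{ass}, with associated functions $g_n$. Suppose that the problems \eqref{eq:static} for $(\ell_n,T_n)$ have finite values and minimizers $\pi_n\to\pi$. Let $k\ge2$ and $(x_i,y_i)_{i\le k}\subset\spt\pi$. Choose $a_i'>|x_i-y_{i+1}|$, and $a_i$ with either $0<a_i<|x_i-y_i|$ or $a_i=0$. Then there is $\delta\in(0,1)$ such that, for all large $n$,
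\begin{equation}\label{eq:key}
\sum_{i:\,a_i>0}g_n(a_is_n)+\sum_{i:\,a_i=0}\ell_n'(\delta)\le\sum_ig_n(a_i's_n).
\end{equation}
\end{proposition}

\begin{proof}
Write $\pi_n=\rho_nR_{T_n}$. Choose open balls $A_i\ni x_i$, $B_i\ni y_i$ and $\eta>0$ such that
\[
|x-y|^2\ge a_i^2+2\eta\ \text{ on }A_i\times B_i\text{ if }a_i>0,\qquad|x-y|^2\le a_i'^2-2\eta\ \text{ on }A_i\times B_{i+1}.
\]
Let $U:=\prod_i(A_i\times B_i)$. Since the points lie in $\spt\pi$, there is $\kappa\in(0,1)$ with $\pi_n^{\otimes k}(U)\ge\kappa$ for large $n$. Put $\delta:=\kappa/(2k)$. We remove three kinds of sets from $U$.

First, $\pi_n(\rho_n<\delta)\le\delta$. Second, if $a_i>0$, the upper bound in \eqref{eq:heat} gives
\[
\pi_n\big((A_i\times B_i)\cap\{\rho_n<\e^{a_i^2/2T_n}\}\big)\le\e^{a_i^2/2T_n}R_{T_n}(A_i\times B_i)\le CT_n^{-d/2}\e^{-\eta/T_n}\longrightarrow0.
\]
Third, let $F_{i,n}:=(A_i\times B_{i+1})\cap\{\rho_n>\e^{a_i'^2/2T_n}\}$. The lower bound in \eqref{eq:heat} gives
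\[
1\ge\pi_n(F_{i,n})\ge C^{-1}\e^{\eta/T_n}(\nu_0\otimes\Leb)(F_{i,n}).
\]
By absolute continuity, $(\mu_0\otimes\mu_1)(F_{i,n})\to0$.

Under $\pi_n^{\otimes k}$, matched pairs have law $\pi_n$ and shifted pairs have law $\mu_0\otimes\mu_1$. So, for large $n$, a subset of $U$ of measure at least $\kappa/4$ avoids all these sets. At one of its points \eqref{eq:foc} holds. Since $\ell_n'$ is increasing, \eqref{eq:key} follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Existence and uniqueness of the bridge}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
It suffices to treat \eqref{eq:static}, where uniqueness follows from strict convexity. By Koml\'os' theorem and convexity, some minimizing sequence $\rho_n$ converges $R_T$-a.e. to a function $\rho$. By Fatou's lemma, $\rho R_T$ has marginals $\mu_0-\sigma_0$ and $\mu_1-\sigma_1$, where $\sigma_0,\sigma_1$ are nonnegative measures of the same mass $\delta\geq0$. For $0\le\kappa<\ell'(\infty)$, the function $\ell(z)-\kappa z$ is bounded below. Fatou's lemma applied to it gives
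\begin{equation}\label{eq:fatou}
V_T\ge\int\ell(\rho)\,\d R_T+\kappa\delta .
\end{equation}
If $\delta=0$, then $\rho$ is a minimizer. Suppose $\delta>0$. Then $\ell'(\infty)<\infty$, and \eqref{eq:fatou} holds with $\kappa=\ell'(\infty)$. The measure $\delta^{-1}\sigma_0\otimes\sigma_1$ is absolutely continuous with respect to $\mu_0\otimes\mu_1$, so it has a density $u$ with respect to $R_T$, and $\int u\,\d R_T=\delta$. Now $(\rho+u)R_T$ is a coupling. By strict convexity, $\ell(\rho+u)<\ell(\rho)+\ell'(\infty)u$ a.e. on $\{u>0\}$. Together with \eqref{eq:fatou}, this gives $\int\ell(\rho+u)\,\d R_T<V_T$, a contradiction.
\end{proof}

\subsection{Uniqueness of monotone and stable couplings}

Fix $\gamma\ne1$. Let $D:=\R^d\times\R^d$ if $\gamma>1$, and $D:=\{(x,y):x\ne y\}$ if $\gamma<1$. The first lemma is a density argument in the style of \cite{CDJ,CD}.

\begin{lemma}\label{lem:graph}
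Let $\Gamma\subset D$ satisfy \eqref{eq:mon} for $k=2$. For $\Leb$-a.e. $y$ there is at most one $x$ with $(x,y)\in\Gamma$.
\end{lemma}

\begin{proof}
Let $(x_1,y_0),(x_2,y_0)\in D$ with $x_1\ne x_2$. We claim that there are balls $A_1\ni x_1$, $A_2\ni x_2$, $B\ni y_0$, all open, and a nonempty open cone $\mathcal C\not\ni0$ such that
\begin{equation}\label{eq:swap}
M_\gamma\big(|\xi_1-\tilde y|,|\xi_2-y|\big)<M_\gamma\big(|\xi_1-y|,|\xi_2-\tilde y|\big)\qquad\text{if }\xi_j\in A_j,\ y,\tilde y\in B,\ \tilde y-y\in\mathcal C.
\end{equation}
We take small balls and a thin cone around a vector $v$ chosen as follows.

If $\gamma$ is finite, the gradient of $G_\gamma(|x-y|)$ in $y$ is $|y-x|^{\gamma-2}(y-x)$. It is continuous on $D$ and injective in $x$. Choose $v$ along which $y\mapsto G_\gamma(|x_1-y|)-G_\gamma(|x_2-y|)$ has negative derivative at $y_0$.

If $\gamma=\pm\infty$, put $r_j:=|y_0-x_j|$, and $n_j:=(y_0-x_j)/r_j$ when $r_j>0$. If $r_1=r_2$, then $n_1\ne n_2$ and we take $v=n_2-n_1$. Since $n_1\cdot v<0<n_2\cdot v$, both entries on the left of \eqref{eq:swap} are strictly smaller than those on the right. If $r_1\neq r_2$, let $j$ be the index with $r_j=M_\gamma(r_1,r_2)$, and note that $r_j>0$. Take $v=-n_1$ if $j=1$, and $v=n_2$ if $j=2$. The $j$-th entry then determines both sides of \eqref{eq:swap}, and it is strictly smaller on the left. This proves the claim.

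Consider the set of $y\in B$ that have $\Gamma$-partners in both $A_1$ and $A_2$. By \eqref{eq:swap}, no two of its points differ by an element of $\mathcal C$. The same holds for its closure, which therefore has no density point and is null. Countably many boxes $A_1\times A_2\times B$ cover all the triples $(x_1,x_2,y_0)$ considered above, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
$(i)$ For $\gamma>1$, apply Lemma \ref{lem:graph} to the support. Let $\gamma<1$ and $\Gamma:=D\cap\spt\pi$. If $(x,z),(z,y)\in\Gamma$, then $M_\gamma(|x-z|,|z-y|)\le M_\gamma(|x-y|,0)$. This is impossible: for $\gamma\le0$ the right side vanishes, and for $0<\gamma<1$ it contradicts the strict subadditivity of $r^\gamma$. So the two projections of $\Gamma$, which are $\sigma$-compact, are disjoint. The marginals of $\pi|_D$ are thus mutually singular, and must be $(\mu_0-\mu_1)^+$ and $(\mu_1-\mu_0)^+$. Lemma \ref{lem:graph} now gives $(i)$.

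\medskip
$(ii)$ Let $\pi^1,\pi^2$ be $\gamma$-monotone, and put $\Gamma_j:=D\cap\spt\pi^j$. By $(i)$, the two couplings agree outside $D$, and their restrictions to $D$ have the same marginals $\mu$ and $\nu\ll\Leb$. We replace $\pi^j$ by these restrictions, which we may assume nonzero.

\medskip
\emph{Finite $\gamma$.} Let $\mathcal X_j,\mathcal Y_j$ be the projections of $\Gamma_j$. The cost $c(x,y):=G_\gamma(|x-y|)$ is finite and continuous on $\mathcal X_j\times\mathcal Y_j\subset D$. By the Rockafellar--R\"uschendorf theorem \cite[Theorem 1.37]{San}, there are real functions $\varphi_j$ on $\mathcal X_j$ and $\psi_j$ on $\mathcal Y_j$ with $\varphi_j(x)+\psi_j(y)\le c(x,y)$, and with equality on $\Gamma_j$. They are infima of continuous functions, hence Borel. Put $u:=\varphi_1-\varphi_2$ and $v:=\psi_2-\psi_1$, defined $\mu$-a.e. and $\nu$-a.e. Then $u(x)\ge v(y)$ holds $\pi^1$-a.e., and $u(x)\le v(y)$ holds $\pi^2$-a.e. In the spirit of the truncation in \cite{ST}, we note that $\arctan u(x)-\arctan v(y)$ has the same integral under both couplings. So $u(x)=v(y)$ holds $\pi^2$-a.e. Both couplings are therefore concentrated on $\{(x,y)\in\mathcal X_1\times\mathcal Y_1:\varphi_1(x)+\psi_1(y)=c(x,y)\}$. This set is $\gamma$-monotone, and Lemma \ref{lem:graph} gives $\pi^1=\pi^2$.

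\medskip
\emph{The case $\gamma=-\infty$.} There are no potentials here, and we argue directly. Write $\pi^j=(S_j,\id)_\#\nu$. Let $\mathcal Y$ be a Borel set of full $\nu$-measure on which $(S_j(y),y)\in\Gamma_j$ for $j=1,2$. For $y\in\mathcal Y$ and $x\in\R^d$, put
\[
a_j(y):=|S_j(y)-y|>0,\qquad h_j(x):=\sup\{|x-z|:(x,z)\in\Gamma_j\}\in[0,\infty],
\]
with $\sup\emptyset=0$. The function $h_j$ is Borel because $\Gamma_j$ is $\sigma$-compact. Stability reads
\begin{equation}\label{eq:S}
|x-y|\ge\min\{|x-z|,a_j(y)\}\qquad\text{for }(x,z)\in\Gamma_j,\ y\in\mathcal Y.
\end{equation}
Let $E:=\{y\in\mathcal Y:S_1(y)\ne S_2(y)\}$. We must show that $\nu(E)=0$.

\medskip
\emph{Step 1: the set $E_0:=E\cap\{a_1=a_2\}$ is null.} For $y,\tilde y\in E_0$, \eqref{eq:S} gives $|S_j(y)-\tilde y|\ge\min\{a_j(y),a_j(\tilde y)\}$, and the right side does not depend on $j$. Hence $\{(S_j(y),y):y\in E_0,\ j=1,2\}$ satisfies \eqref{eq:stable}. Each $y\in E_0$ has two partners in this set, so $E_0$ is null by Lemma \ref{lem:graph}. By symmetry, it remains to prove that $F:=\{a_1<a_2\}\subset E$ is $\nu$-null.

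\medskip
\emph{Step 2: for a.e. $y\in F$,}
\begin{equation}\label{eq:chain}
h_2(S_1(y))<a_1(y)<a_2(y)\le h_2(S_2(y)).
\end{equation}
Only the first inequality needs a proof. Let $y\in F$ and $x:=S_1(y)$. For $(x,z)\in\Gamma_2$, \eqref{eq:S} gives $a_1(y)\ge\min\{|x-z|,a_2(y)\}$. Hence $h_2(x)\le a_1(y)$. Suppose that equality holds. Choose a rational $t$ with $a_1(y)<t<a_2(y)$, and put $\mathcal Y_t:=\{a_2>t\}$. For $\tilde y\in\mathcal Y_t$ and $(x,z)\in\Gamma_2$, \eqref{eq:S} gives $|x-\tilde y|\ge|x-z|$. Taking the supremum over $z$, we find $|x-\tilde y|\ge|x-y|>0$. So $\mathcal Y_t$ contains $y$ and misses an open ball with $y$ on its boundary. Thus $y$ is not a density point of $\mathcal Y_t$. For each $t$ such points form a null set, and \eqref{eq:chain} follows.

\medskip
\emph{Step 3: mass balance.} Let $H:=\{h_2<h_1\}$. By \eqref{eq:chain}, $S_1(y)\in H$ for a.e. $y\in F$. Next, let $y\in E\setminus E_0$ with $x:=S_2(y)\in H$. There is $(x,z)\in\Gamma_1$ with $|x-z|>h_2(x)\ge a_2(y)$. By \eqref{eq:S}, $a_2(y)\ge\min\{|x-z|,a_1(y)\}$. Hence $a_1(y)\le a_2(y)$, and $y\in F$. Up to null sets, we have shown
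\[
E\cap S_2^{-1}(H)\subset F\subset E\cap S_1^{-1}(H).
\]
Both maps send $\nu$ to $\mu$ and they agree outside $E$, so $(S_1)_\#(\nu|_E)=(S_2)_\#(\nu|_E)$. The two outer sets therefore have the same measure, and all three sets agree up to $\nu$-null sets. It follows that $(S_1)_\#(\nu|_F)=(S_2)_\#(\nu|_F)$. In particular,
\[
\int_F\arctan h_2(S_1(y))\,\nu(\d y)=\int_F\arctan h_2(S_2(y))\,\nu(\d y).
\]
In view of \eqref{eq:chain}, this forces $\nu(F)=0$.
\end{proof}

\subsection{Convergence of the bridges}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
$(i)$ Given the endpoints, $\Q^T$ and $\P^T$ have the same conditional law. The endpoint laws $\pi_T$ are tight, so Lemma \ref{lem:ref} shows that $\Delta_T\to0$ in $\Q^T$-probability. This gives the convergence of the path laws to $\Q^\pi$, and with it the uniform convergence of the marginals. This part of the argument does not use the index.

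Let $(x_i,y_i)_{i\le k}\subset\spt\pi$, $r_i:=|x_i-y_i|$ and $r_i':=|x_i-y_{i+1}|$. We apply Proposition \ref{prop:key} with $\ell_n=\ell$, taking $a_i=0$ only when $r_i=0$.

\medskip
\emph{Case $0<\gamma<\infty$.} Divide \eqref{eq:key} by $g(s_n)$. Lemma \ref{lem:rv} gives $\sum_ia_i^\gamma\le\sum_i(a_i')^\gamma$. Now let $a_i\uparrow r_i$ and $a_i'\downarrow r_i'$.

\medskip
\emph{Case $-\infty<\gamma\le0$.} If some $r_i=0$, then \eqref{eq:mon} is trivial. Otherwise, subtract $kg(s_n)$ from both sides of \eqref{eq:key} and divide by $g(2s_n)-g(s_n)$. By \eqref{eq:index},
\[
\frac{g(as)-g(s)}{g(2s)-g(s)}\longrightarrow\frac{G_\gamma(a)-G_\gamma(1)}{G_\gamma(2)-G_\gamma(1)}\qquad\text{for every }a>0.
\]
Thus $\sum_iG_\gamma(a_i)\le\sum_iG_\gamma(a_i')$, and we conclude as before.

\medskip
\emph{Case $\gamma=+\infty$.} If \eqref{eq:mon} fails, choose $\max_ir_i'<a'<a<\max_ir_i$. Since $g>0$, \eqref{eq:key} gives $g(as_n)\le kg(a's_n)+C$ for large $n$. This contradicts Lemma \ref{lem:rv}.

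\medskip
\emph{Case $\gamma=-\infty$.} If \eqref{eq:stable} fails, we can take $k=2$ and $r_1'<a'<a<\min\{r_1,r_2\}$. Let $A>\max\{a,r_2'\}$. Then \eqref{eq:key} gives $2g(as_n)\le g(a's_n)+g(As_n)$, that is,
\[
g(as_n)-g(a's_n)\le g(As_n)-g(as_n).
\]
This is impossible for index $-\infty$.

\medskip
$(ii)$ For $\gamma\notin\{1,+\infty\}$, combine $(i)$, the compactness of $\Pi(\mu_0,\mu_1)$ and Theorem \ref{thm:unique}. Let $\gamma=+\infty$ and $d=1$. If $x<\tilde x$ and $y>\tilde y$, then $x-\tilde y$ and $\tilde x-y$ lie strictly between $x-y$ and $\tilde x-\tilde y$. So an $\infty$-monotone set cannot contain both $(x,y)$ and $(\tilde x,\tilde y)$. The only $\infty$-monotone coupling is therefore the increasing rearrangement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:renyi}]
$(i)$ Let $K:=\spt\mu_0\times\spt\mu_1$, and write $D_\alpha$ for $D_\alpha(\Q^T|\P^T)\ge0$. Constants do not depend on $T$. By \eqref{eq:heat}, $R_T(K\cap\{|x-y|\ge w\})\le CT^{-d/2}\e^{-w^2/2T}$. Also, a coupling with bounded density with respect to $\mu_0\otimes\mu_1$ has density $\rho\le C\e^{|x-y|^2/2T}$ with respect to $R_T$.

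Let $\alpha>1$ and $w:=W_\infty(\mu_0,\mu_1)$. Take a $W_\infty$-optimal coupling and a partition of $\R^d$ into cubes of diameter $\eta$. On each product of two cubes, replace the coupling by the multiple of $\mu_0\otimes\mu_1$ with the same mass. This is the block approximation of \cite{CDPS}. It is a coupling with bounded density with respect to $\mu_0\otimes\mu_1$, concentrated on $\{|x-y|\le w+2\eta\}$. Hence $D_\alpha\le\log\|\rho\|_\infty\le C+(w+2\eta)^2/2T$. For $0<w'<w$, every coupling charges $U:=K\cap\{|x-y|>w'\}$. By compactness and lower semicontinuity, $\inf_\pi\pi(U)>0$. H\"older's inequality gives $\int\rho_T^\alpha\,\d R_T\ge\pi_T(U)^\alpha R_T(U)^{1-\alpha}$, so $D_\alpha\ge-\log R_T(U)-C$. The two bounds give the claim.

Let $0<\alpha<1$ and $w:=\operatorname{dist}(\spt\mu_0,\spt\mu_1)$. H\"older's inequality gives $\int\rho_T^\alpha\,\d R_T\le R_T(K)^{1-\alpha}$, so $D_\alpha\ge-\log R_T(K)$. The product coupling $\pi=\rho R_T$ charges $U:=\{|x-y|<w+\eta\}$, and $\int\rho^\alpha\,\d R_T\ge\pi(U)\big(C\e^{(w+\eta)^2/2T}\big)^{\alpha-1}$. Hence $D_\alpha\le C+(w+\eta)^2/2T$, and the claim follows.

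$(ii)$ Here $T_ng_n(as_n)=(\e^{\lambda a^2/2}-1)/\lambda$ and $T_n\ell_n'(\delta)\to0$. By \eqref{eq:key}, every limit point is cyclically monotone for the stated cost. This cost is continuous on $K$, so the limit point is optimal \cite[Theorem 5.10]{Vil}.
\end{proof}

\subsection{Necessity of an index}\label{sec:conv}

The proof of Theorem \ref{thm:converse} has two parts. Planar configurations show that convergence of the flows forces a consistent ordering of the increments of $g$. A Tauberian argument then turns this ordering into \eqref{eq:index}.

Let $m$ be the Stieltjes measure of $u\mapsto g(\e^u)$ on $\R$. The quotient in \eqref{eq:index} is $m(t+[u_2,u_3])/m(t+[u_1,u_2])$, with $t=\log s$ and $u_j=\log a_j$. A \emph{test pair} consists of two disjoint nondegenerate compact intervals $I,J$ whose union has diameter less than $1$. Let $I^\eta$ and $I^{-\eta}$ denote $I$ enlarged and shrunk by $\eta$ at both ends. For a test pair, we write $I\succ J$ if, for some $\eta>0$,
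\[
m(t+I^{-\eta})>m(t+J^\eta)\qquad\text{for arbitrarily large }t.
\]
This relation is preserved by a common translation and by small changes of the endpoints. The ordering condition is
\begin{equation}\label{eq:C}
\text{no test pair satisfies both }I\succ J\text{ and }J\succ I.
\end{equation}

\paragraph*{Test marginals.}
Let $I=[\log r_1,\log r_2]$ and $J=[\log r_3,\log r_4]$ be a test pair with $r_2<r_3$. Then $r_4<3r_1$, so $r_4-r_2\le r_1+r_3\le r_2+r_4$. As $d\ge2$, there are points with $|x-x'|=r_1+r_3$ and
\[
|x-y|=r_1,\qquad|x'-y'|=r_4,\qquad|x-y'|=r_2,\qquad|x'-y|=r_3 .
\]
Note that $y\neq y'$. Let $A,A',B,B'$ be the closed balls of a small radius $\delta$ around $x,x',y,y'$. Let $\mu_0:=\frac12\nu_0(\cdot|A)+\frac12\nu_0(\cdot|A')$, and let $\mu_1$ be uniform on $B\cup B'$. This pair is regular. A coupling $\pi$ gives the same mass $w(\pi)/2$ to $A\times B$ and $A'\times B'$, and the mass $(1-w(\pi))/2$ to each of $A\times B'$ and $A'\times B$. The midpoints $\frac{x+y}2,\frac{x'+y'}2$ differ from $\frac{x+y'}2,\frac{x'+y}2$. So, for small $\delta$, the measure $\mu^\pi_{1/2}$ determines $w(\pi)$.

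\begin{lemma}\label{lem:test}
For all small $\delta$, the following hold.
\begin{enumerate}
\item If $I\succ J$, some limit point of $\pi_T$ has $w=1$. If $J\succ I$, some limit point has $w=0$.
\item If $M_\gamma(r_1,r_4)<M_\gamma(r_2,r_3)$, every $\gamma$-monotone coupling has $w=1$. Under the reverse strict inequality, every $\gamma$-monotone coupling has $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $m(t_n+I^{-\eta})>m(t_n+J^\eta)$ with $t_n\to\infty$. Put $s_n:=\e^{t_n}$ and $T_n:=1/(2s_n^2)$, and let $\pi$ be a limit point of $\pi_{T_n}$. If $w(\pi)<1$, then $\spt\pi$ meets both $A\times B'$ and $A'\times B$. If $\delta$ is small in terms of $\eta$ and the $r_j$, Proposition \ref{prop:key} gives, along a subsequence,
\[
g(r_2\e^{-\eta}s_n)+g(r_3\e^{-\eta}s_n)\le g(r_1\e^\eta s_n)+g(r_4\e^\eta s_n).
\]
This says that $m(t_n+I^{-\eta})\le m(t_n+J^\eta)$, a contradiction. The case $J\succ I$ is the same, using $A\times B$ and $A'\times B'$. Part $(ii)$ follows from \eqref{eq:mon} applied to the same pairs of blocks, and from the continuity of $M_\gamma$.
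\end{proof}

\begin{proposition}\label{prop:taub}
If \eqref{eq:C} holds, then $\ell$ has an index.
\end{proposition}

\begin{proof}
\emph{Step 1: infinite indices.} Suppose that $I\succ J$ never holds with $I$ to the left of $J$. Given a test pair with $I$ on the left, apply this to $(I^\eta,J^{-\eta})$ for small $\eta$. We obtain $m(t+I)\le m(t+J)$ for large $t$. Since $J$ contains arbitrarily many disjoint intervals, $m(t+I)=o(m(t+J))$. This extends to all nondegenerate compact intervals with $I$ strictly to the left of $J$: cut $I$ into short pieces, and join each piece to a subinterval of $J$ by a finite chain of test pairs. Hence $\ell$ has index $+\infty$. In the same way, if $I\succ J$ never holds with $I$ to the right of $J$, then $\ell$ has index $-\infty$. From now on we assume that both configurations occur.

\medskip
\emph{Step 2: compactness.} Put $N(t):=m(t+[-1,1])$. Take $I\succ J$ with $I$ on the left. By \eqref{eq:C}, $m(t+J^{-\eta})\le m(t+I^\eta)$ for small $\eta$ and large $t$. Translate so that $J^{-\eta}=[1,1+\delta_1]$. Then $I^\eta\subset[-1,1]$, and so $m(t+[1,1+\delta_1])\le N(t)$ for large $t$. The other configuration gives $m(t+[-1-\delta_2,-1])\le N(t)$. Hence $N(t+u)\le2N(t)$ for $|u|\le\min\{\delta_1,\delta_2\}$ and large $t$. By iteration, $N(t+u)/N(t)$ is bounded above and away from zero as $t\to\infty$, locally uniformly in $u$.

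The measures $m(t+\cdot)/N(t)$ are therefore vaguely relatively compact as $t\to\infty$. Let $\Lambda$ be the set of positive multiples of their limit points. It is invariant under translations, and each of its elements charges every closed interval of length $2$. If $\lambda\in\Lambda$ and $\lambda(\operatorname{int}I)>\lambda(J)$ for a test pair, then $I\succ J$ by the portmanteau theorem. So \eqref{eq:C} implies that
\begin{equation}\label{eq:star}
\text{there are no }\lambda,\tilde\lambda\in\Lambda\text{ and test pair with }\lambda(\operatorname{int}I)>\lambda(J)\text{ and }\tilde\lambda(\operatorname{int}J)>\tilde\lambda(I).
\end{equation}

\emph{Step 3: each $\lambda\in\Lambda$ has no atoms and has full support.} If $a$ is an atom, put $a':=a$ and choose $v\in(0,\frac12)$ such that $a\pm v$ are not atoms. If the support is not $\R$, its complement has a bounded component $(a,a')$, and we choose $0<v<\min\{\frac12,a'-a\}$. In both cases, for small $\varepsilon$,
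\[
\lambda\big((a-\varepsilon,a+\varepsilon)\big)>\lambda\big(a+v+[-\varepsilon,\varepsilon]\big),\qquad\lambda\big((a'-\varepsilon,a'+\varepsilon)\big)>\lambda\big(a'-v+[-\varepsilon,\varepsilon]\big).
\]
Then $I=[a-\varepsilon,a+\varepsilon]$, $J=I+v$ and $\tilde\lambda=\lambda(a'-a-v+\cdot)$ contradict \eqref{eq:star}.

\medskip
\emph{Step 4: identification.} Let $\lambda,\tilde\lambda\in\Lambda$, and fix a window of length less than $1$. Let $I,J$ be compact intervals in the window with disjoint interiors and $\lambda(I)=\lambda(J)>0$. By Step 3, $\lambda(\operatorname{int}I)>\lambda(J^{-\eta})$. So \eqref{eq:star} gives $\tilde\lambda(J^{-\eta})\le\tilde\lambda(I)$. Letting $\eta\to0$ and exchanging $I$ and $J$, we get $\tilde\lambda(I)=\tilde\lambda(J)$. Dividing the window into arbitrarily many intervals of equal $\lambda$-mass shows that $\lambda$ and $\tilde\lambda$ are proportional on it. Overlapping windows show that they are proportional on $\R$.

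In particular $\lambda(u+\cdot)=\kappa(u)\lambda$, where $\kappa$ is continuous and $\kappa(u+v)=\kappa(u)\kappa(v)$. Thus $\kappa(u)=\e^{\gamma u}$ for some $\gamma\in\R$, and $\e^{-\gamma u}\lambda(\d u)$ is translation invariant. Every element of $\Lambda$ is therefore a multiple of $\e^{\gamma u}\d u$, and \eqref{eq:index} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Recall from the proof of Theorem \ref{thm:limit} that $\pi_{T_n}\to\pi$ implies $\mu^{T_n}_{1/2}\to\mu^\pi_{1/2}$, whatever $\ell$ is.

$(i)$ If \eqref{eq:C} fails, Lemma \ref{lem:test} gives a regular pair for which $\mu^T_{1/2}$ has two different limit points. So \eqref{eq:C} holds, and Proposition \ref{prop:taub} applies.

$(ii)$ If $\ell$ has index $\gamma$, the property follows from Theorem \ref{thm:limit}. Conversely, assume the property, and suppose that a test pair violates \eqref{eq:C}. Moving one endpoint slightly, we may assume $M_\gamma(r_1,r_4)\ne M_\gamma(r_2,r_3)$; for $\gamma=\pm\infty$ this is automatic. By Lemma \ref{lem:test}, all $\gamma$-monotone couplings then have the same $w$, while both $w=0$ and $w=1$ occur among the limit points of $\pi_T$. This is a contradiction. Hence $\ell$ has an index $\gamma'$.

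Suppose $\gamma'\ne\gamma$. Take $r_1=1$ and $r_4=2$. The means $M_\gamma(1,2)$ and $M_{\gamma'}(1,2)$ differ, and we choose $r_2<r_3$ strictly between them. By Lemma \ref{lem:test}$(ii)$, the $\gamma$-monotone and the $\gamma'$-monotone couplings of the test marginals have different values of $w$. By Theorem \ref{thm:limit}, the limit points of $\pi_T$ are $\gamma'$-monotone, which contradicts the assumed property. Thus $\gamma'=\gamma$.

The last assertion is the case $\gamma=2$, combined with Theorem \ref{thm:limit} and Lemma \ref{lem:rv}.
\end{proof}

\appendix
\section{Appendix}

The following fact is standard for finite $\gamma$ \cite[Chapter 3]{BGT}. We give the short proof, which also covers $\gamma=+\infty$.

\begin{lemma}\label{lem:rv}
Let $\gamma\in(0,\infty]$. Then $\ell$ has index $\gamma$ if and only if $g(as)/g(s)\to a^\gamma$ as $s\to\infty$, for every $a>1$. In that case $g(s)\to\infty$.
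\end{lemma}

\begin{proof}
The condition implies index $\gamma$, as one sees by dividing the numerator and denominator in \eqref{eq:index} by $g(a_2s)$. Conversely, assume index $\gamma$, fix $a>1$, and put $f(s):=g(as)-g(s)$. Then $f(as)/f(s)\to a^\gamma$. For $1<q<a^\gamma$, there is $s_0$ such that $f(as)\ge qf(s)$ for $s\ge s_0$. Hence $g\to\infty$. Moreover, $g(as)-qg(s)$ does not decrease when $s\ge s_0$ is replaced by $as$. It is therefore bounded below on $[s_0,\infty)$, and $\liminf g(as)/g(s)\ge q$. For finite $\gamma$, the same argument with $q>a^\gamma$ bounds the upper limit.
\end{proof}

\end{document}
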